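\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Def[1]{{\bf #1}}
\newcommand\ehr{\operatorname{ehr}}
\newcommand\conv{\operatorname{conv}}
\newcommand\tc{\operatorname{tc}}
\newcommand\lc{\operatorname{lc}}
\newcommand\pc{\operatorname{pc}}
\newcommand\wt{\operatorname{wt}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\be{\mathsf{e}}
\newcommand\bp{\mathbf{p}}
\newcommand\bc{\mathbf{c}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}

\begin{document}

\title{Counting Lattice Points in Coxeter Permutahedra with One Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
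\maketitle

\begin{abstract}
Ardila, Beck, and McWhirter wrote the Ehrhart quasipolynomials of the classical Coxeter permutahedra as sums over signed forests, and found their generating functions. We give a short proof of these formulas that needs no subdivision of zonotopes and no linear algebra of roots. Every integer vector splits uniquely into a lattice point of a signed permutahedron and a remainder. Taking a logarithm separates the two parts, and gives the answer in all four types.
\end{abstract}


\section{Introduction}

\subsection{Counting lattice points in permutahedra}

A counting problem sometimes becomes easier when it is enlarged. It can be hard to find the number $\ehr_P(t)$ of lattice points in the dilate $tP$ of a polytope $P \subset \RR^n$, because the inequalities of $P$ tie the coordinates together. It is easy to sum over all of $\ZZ^n$, where the coordinates are independent. For permutahedra, we will see that the easy sum determines the hard one.

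The model for the answers is the following theorem on the convex hull $\Pi_n$ of the permutations of $(1,\ldots,n)$. We write $[n] := \{1,\ldots,n\}$.

\begin{theorem}[Stanley \cite{StanleyZonotope}]\label{th:stanley}
The coefficient of $t^i$ in the polynomial $\ehr_{\Pi_n}(t)$ counts the forests on $[n]$ that have $i$ edges.
\end{theorem}

\subsection{Our results: one argument for the four classical types}\label{sec:results}

Each classical root system $\Phi$ comes with a vector $\rho \in \frac12\ZZ^n$, the half sum of its positive roots:
\begin{align*}
A_{n-1}&: \ \tfrac12(n-1,n-3,\ldots,1-n), & B_n&: \ \tfrac12(2n-1,\ldots,3,1),\\
C_n&: \ (n,\ldots,2,1), & D_n&: \ (n-1,\ldots,1,0).
\end{align*}
The \Def{standard Coxeter permutahedron} $\Pi(\Phi)$ is the convex hull of the Weyl group orbit of $\rho$. This orbit consists of the permutations of $\rho$ in type $A$, and of its signed permutations in the other types. (In type $D$ the zero entry makes the parity of the number of sign changes irrelevant.) The \Def{integral Coxeter permutahedron} is the lattice polytope $\Pi^\ZZ(\Phi) := \Pi(\Phi)+\rho$, also known as the Minkowski sum of the segments $[0,\alpha]$ over the positive roots $\alpha$.

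Ardila, Beck, and McWhirter \cite[Theorems 4.3, 5.2, 5.3]{ABM} extended Theorem \ref{th:stanley} to all of these polytopes and computed the resulting generating functions; the integral case goes back to Ardila, Castillo, and Henley \cite{ACH}. We reprove these three theorems in full, as Theorems \ref{th:forests}, \ref{th:integral}, and \ref{th:odd}.

The proof in \cite{ABM} has four geometric ingredients: Shephard's decomposition of a zonotope into half-open parallelepipeds \cite{Shephard}, the classification of the independent sets of roots \cite{ZaslavskySigned}, their relative volumes \cite{ACH}, and a case analysis deciding which translated spans of roots meet the lattice. We use none of them. They are replaced by one bijection (Proposition \ref{prop:cut}) and one division of a polynomial by $q-1$ (Proposition \ref{prop:count}). Neither step depends on the type, and the distinction between even and odd dilates comes from rounding one exponent. The results we quote are the product and exponential formulas, Cayley's formula, and Ehrhart's theorem, all of which \cite{ABM} also uses. Our argument is specific to permutahedra, so it does not recover the auxiliary result \cite[Proposition 3.1]{ABM} on general zonotopes.

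The techniques have a long history. Cutting a walk at its maximum and taking logarithms is the Wiener--Hopf method behind Spitzer's identity \cite{Spitzer}; we use it for formal Laurent series, following Gessel \cite{Gessel}. The expansion of the logarithm of $\sum q^{\binom n2}x^n/n!$ over connected graphs is classical; see \cite{MallowsRiordan}. The closest relative of our bijection that we know is the direct sum of tournament score sequences, used together with cyclic shifts in \cite{CDFS,BDK} to count the \emph{nondecreasing} lattice points of $\Pi_n$. What we add is the application of this method to all signed integer vectors at once. For other approaches, see \cite{KleitmanWinston} for a bijective count of $\Pi_n \cap \ZZ^n$, \cite{EFLS,Thawinrak} for integral generalized permutahedra of type $B$, and \cite{Behrend} for a formula of the same shape as \eqref{eq:P} for partial permutahedra, derived from Postnikov's lattice point formula.


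\section{Preliminaries}

\subsection{Ehrhart functions and generating functions}

For a polytope $P \subset \RR^n$ and a positive integer $t$, let $\ehr_P(t) := |tP \cap \ZZ^n|$. \Def{Ehrhart's theorem} \cite{Ehrhart} says that this is a polynomial in $t$ whenever the vertices of $P$ lie in $\ZZ^n$.

We use two standard rules \cite[Section 5.1]{EC2}. By the \Def{product formula}, multiplying two exponential generating functions amounts to splitting $[n]$ into a subset and its complement and placing one structure on each. The \Def{exponential formula} concerns labeled structures that are arbitrary disjoint unions of connected ones, with a weight that is multiplicative over components. If the connected structures on an $n$-set have total weight $c_n$, then all structures have generating function $\exp\big(\sum_{n\ge1} c_n x^n/n!\big)$. In dimension $n=0$, each set of vectors below consists of the empty vector.

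\subsection{Signed permutahedra and walks}

Fix a positive integer $t$ and a number $a \in \{0,\frac12,1,\frac32,\ldots\}$. Put $v_i := a+(i-1)t$ and
\begin{align*}
P_n &:= \conv\{\text{signed permutations of } (v_1,\ldots,v_n)\},\\
Q_n &:= \conv\{\text{permutations of } (v_1,\ldots,v_n)\}.
\end{align*}
These two families cover all the dilates we need:
\begin{equation}\label{eq:dictionary}
P_n = \begin{cases}
t\,\Pi(B_n) & \text{if } a = t/2,\\
t\,\Pi(C_n) & \text{if } a = t,\\
t\,\Pi(D_n) & \text{if } a = 0,
\end{cases}
\qquad\quad
Q_n = t\,\Pi(A_{n-1}) + \Big(a+\frac{(n-1)t}2\Big)(1,\ldots,1).
\end{equation}

Given $\by \in \RR^n$, let $y_1^* \le \cdots \le y_n^*$ be the absolute values of its entries in increasing order. The \Def{walk} of $\by$ is the sequence
\[
s_k(\by) \ := \ \sum_{i=1}^k (v_i - y_i^*), \qquad 0 \le k \le n.
\]
It starts at $0$ and ends at the \Def{slack}
\begin{equation}\label{eq:slack}
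s(\by) \ := \ s_n(\by) \ = \ an + t\binom n2 - |y_1| - \cdots - |y_n| .
\end{equation}
The next proposition restates the signed form of Rado's classical theorem \cite{Rado,MOA}.

\begin{proposition}\label{prop:rado}
A vector $\by \in \RR^n$ lies in $P_n$ if and only if $s_n(\by) \ge s_k(\by)$ for all $0 \le k \le n$. In particular the slack is nonnegative on $P_n$. If $a>0$, then exactly $2^n |Q_n \cap \ZZ^n|$ lattice points of $P_n$ have slack $0$.
\end{proposition}

\begin{proof}
The conditions say that $\sum_{i>k} y_i^* \le \sum_{i>k} v_i$. They hold on $P_n$, since they hold at its vertices and the sum of the $n-k$ largest absolute values is a convex function. Conversely, suppose they hold for $\by$, and let $\bc \in \RR^n$. With $c_0^* := 0$, the rearrangement inequality gives
\[
\langle \bc,\by\rangle \ \le \ \sum_{i=1}^n c_i^* y_i^*
\ = \ \sum_{k=0}^{n-1} (c_{k+1}^* - c_k^*) \sum_{i>k} y_i^*
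\ \le \ \sum_{i=1}^n c_i^* v_i .
\]
The last sum is the value of $\langle \bc,\cdot\rangle$ at a signed permutation of $(v_1,\ldots,v_n)$. So no hyperplane separates $\by$ from $P_n$, and $\by \in P_n$.

The maximum of $y_1+\cdots+y_n$ on $P_n$ is $v_1+\cdots+v_n$, and it is attained exactly on $Q_n$. Hence the points of $P_n$ with slack $0$ are the images of the points of $Q_n$ under sign changes. If $a>0$, every point of $Q_n$ has positive entries, and so has $2^n$ distinct images.
\end{proof}


\section{Signed permutahedra and their lattice points}

By Proposition \ref{prop:rado}, $P_n$ consists of the vectors whose walk ends at a maximum. This suggests cutting the walk of an arbitrary vector at its last maximum. What follows the cut will belong to
\[
N_m \ := \ \{\bz \in \ZZ^m : \, s_j(\bz) < 0 \text{ for } 1 \le j \le m\}.
\]

\begin{proposition}\label{prop:cut}
The vectors $\by \in \ZZ^n$ are in bijection with the triples $(S,\bp,\bz)$, where $S \subseteq [n]$ has some size $k$, $\bp \in P_k \cap \ZZ^k$, and $\bz \in N_{n-k}$. Under this bijection $s(\by) = s(\bp)+s(\bz)$.
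\end{proposition}

\begin{proof}
Start with a triple. The entries of $\bp$ have absolute value at most $v_k$. Those of $\bz$ have absolute value greater than $a \ge 0$, because the first step of its walk is negative. Form $\by$ by writing $\bp$ in the positions $S$, and writing $\bz$ in the other positions after moving each of its entries $kt$ units away from zero. The moved entries exceed $a+kt$ in absolute value, so they are sorted strictly after the entries of $\bp$. Since $v_{k+j} = v_j + kt$, we get
\begin{equation}\label{eq:concat}
s_j(\by) = s_j(\bp) \quad (0 \le j \le k),
\qquad
s_{k+j}(\by) = s(\bp) + s_j(\bz) \quad (0 \le j \le n-k).
\end{equation}
Thus the slacks add, and $k$ is the last index at which the walk of $\by$ attains its maximum.

Now start with any $\by \in \ZZ^n$, and let $k$ be that last index. The steps before and after $k$ show that $y_k^* \le v_k$ if $k>0$, and that $y_{k+1}^* > v_{k+1} = a+kt$ if $k<n$. Therefore the set $S$ of positions of the $k$ smallest absolute values is unambiguous, and the other entries keep their signs when moved $kt$ units toward zero. Let $\bp$ consist of the entries in $S$, and let $\bz$ consist of the moved entries. Then \eqref{eq:concat} holds again, so the choice of $k$ gives $\bp \in P_k$ and $\bz \in N_{n-k}$. The two constructions are mutually inverse.
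\end{proof}

For example, if $a=t=1$, then $\by = (-4,0,4,2)$ has walk $0,1,1,0,0$. It is cut at $k=2$, into $S = \{2,4\}$, $\bp = (0,2)$, and $\bz = (-2,2)$.

We record the slack as the exponent of a variable $q$. Let $K := \QQ((q^{-1/2}))$ be the field of formal series in $q$ whose exponents lie in $\frac12\ZZ$ and are bounded above; for instance $1/(q-1) = q^{-1}+q^{-2}+\cdots$. Separating the nonnegative exponents from the negative ones gives
\[
K = K_+ \oplus K_-, \qquad K_+ := \QQ[q^{1/2}], \qquad K_- := q^{-1/2}\,\QQ[[q^{-1/2}]].
\]
The component $[f]_+ \in K_+$ of $f \in K$ is its \Def{polynomial part}. For a simple graph $\Gamma$ with $n$ vertices and $e$ edges, let
\[
w_\Gamma \ := \ q^{an} \Big(\frac{q+1}{q-1}\Big)^n (q^t-1)^e \ \in \ K.
\]

\begin{proposition}\label{prop:log}
We have
\begin{equation}\label{eq:master}
\sum_{n\ge0} \ \sum_{\by \in P_n \cap \ZZ^n} q^{s(\by)} \, \frac{x^n}{n!}
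\ = \
\exp\Bigg( \sum_{n\ge1} \ \sum_{\substack{\Gamma \text{ \rm on } [n] \\ \text{\rm connected}}} [w_\Gamma]_+ \, \frac{x^n}{n!} \Bigg).
\end{equation}
\end{proposition}

\begin{proof}
Call the left side $F$. Define $Z, H \in K[[x]]$ in the same way, summing over $\ZZ^n$ and over $N_n$, respectively. This is legitimate because the slack is bounded above on $\ZZ^n$ and takes each value finitely often. Proposition \ref{prop:cut} says that $Z = FH$, and therefore
\[
\log Z \ = \ \log F + \log H .
\]
The coefficients of $F-1$ lie in $K_+$, and those of $H-1$ lie in $K_-$. Both subspaces are closed under multiplication, so the same is true of $\log F$ and $\log H$, respectively. Hence $\log F$ is obtained by taking the polynomial part of each coefficient of $\log Z$.

It remains to find $\log Z$. By \eqref{eq:slack} and the identity $\sum_{j\in\ZZ} q^{-|j|} = (q+1)/(q-1)$,
\[
\sum_{\by\in\ZZ^n} q^{s(\by)}
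\ = \ q^{an} \Big(\frac{q+1}{q-1}\Big)^n \big(1+(q^t-1)\big)^{\binom n2}
\ = \sum_{\Gamma \text{ on } [n]} w_\Gamma .
\]
The weight $w_\Gamma$ is multiplicative over components, so by the exponential formula $\log Z$ is the corresponding sum over connected graphs.
\end{proof}

Let $\tau_n$ be the number of trees on $[n]$, and let $u_n$ be the number of connected simple graphs on $[n]$ with $n$ edges, that is, with exactly one cycle. Put $\chi_n := 1$ if $an \in \ZZ$, and $\chi_n := 0$ otherwise.

\begin{proposition}\label{prop:count}
We have
\begin{equation}\label{eq:P}
\sum_{n\ge0} |P_n \cap \ZZ^n| \, \frac{x^n}{n!}
\ = \ \exp\Bigg( \sum_{n\ge1} \Big( (2t)^{n-1}\tau_n \big(\chi_n + 2an + (n-1)t\big) + (2t)^n u_n \Big) \frac{x^n}{n!} \Bigg)
\end{equation}
and, if $a>0$,
\begin{equation}\label{eq:Q}
\sum_{n\ge0} |Q_n \cap \ZZ^n| \, \frac{x^n}{n!}
\ = \ \exp\Bigg( \sum_{n\ge1} t^{n-1} \tau_n \chi_n \, \frac{x^n}{n!} \Bigg).
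\end{equation}
\end{proposition}

\begin{proof}
The coefficients in \eqref{eq:master} are polynomials in $q^{1/2}$. We evaluate them at $q^{1/2}=1$, and also at $q^{1/2}=0$ when $a>0$. A connected graph $\Gamma$ on $[n]$ has $e \ge n-1$ edges, and
\[
w_\Gamma \ = \ q^{an} (q+1)^n (1+q+\cdots+q^{t-1})^e \, (q-1)^{e-n}.
\]

1. If $e \ge n$, then $[w_\Gamma]_+ = w_\Gamma$. Its value at $1$ is $(2t)^n$ if $e=n$, and $0$ if $e>n$. When $a>0$, its value at $0$ is $0$.

2. If $e=n-1$, then $\Gamma$ is a tree. Put $m := \lfloor an \rfloor$ and $g(q) := q^m (q+1)^n (1+q+\cdots+q^{t-1})^{n-1}$, so that $w_\Gamma = q^{an-m} g(q)/(q-1)$. Since $q^{an-m}/(q-1) \in K_-$,
\[
[w_\Gamma]_+ \ = \ q^{an-m} \, \frac{g(q)-g(1)}{q-1}.
\]
The value at $1$ is
\[
g'(1) \ = \ 2^n t^{n-1} \Big( m + \frac n2 + \frac{(n-1)(t-1)}2 \Big)
\ = \ (2t)^{n-1} \big( 2m+1+(n-1)t \big),
\]
and $2m+1 = \chi_n + 2an$. When $a>0$, the value at $0$ is $\chi_n \, g(1) = 2^n t^{n-1}\chi_n$. Indeed, if $an \notin \ZZ$ then the factor $q^{an-m}$ vanishes at $0$, and if $an \in \ZZ$ then $m \ge 1$ and $g(0)=0$.

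Summing the values at $1$ gives \eqref{eq:P}. At $0$, the left side of \eqref{eq:master} becomes $\sum_n |Q_n \cap \ZZ^n| \, (2x)^n/n!$ by Proposition \ref{prop:rado}. Replacing $x$ by $x/2$ gives \eqref{eq:Q}.
\end{proof}

The lattice points have now been counted. The next two sections rewrite \eqref{eq:P} and \eqref{eq:Q} in the two forms given in \cite{ABM}.


\section{Signed forests and Ehrhart functions}

\subsection{Signed forests}

We follow the terminology of \cite{ABM}, which comes from Zaslavsky's work \cite{ZaslavskySigned}. In a \Def{$D_n$-graph}, two distinct vertices of $[n]$ may be joined by a positive edge, a negative edge, both, or neither. A \Def{$B_n$-graph} may in addition have one halfedge at each vertex, and a \Def{$C_n$-graph} may instead have one loop at each vertex. An \Def{$A_{n-1}$-graph} has positive edges only.

A \Def{$\Phi$-forest} is a $\Phi$-graph in which every component is one of the following:
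\begin{itemize}
\item a \Def{tree}, with signs on its edges;
\item a \Def{halfedge-tree} or a \Def{loop-tree}, that is, such a tree with one halfedge or one loop attached;
\item a \Def{pseudotree}, which has no halfedges or loops and has exactly one cycle, this cycle having an odd number of negative edges. Two parallel edges form a cycle of length $2$.
\end{itemize}
If $G$ has $\tc(G)$ trees, $\lc(G)$ loop-trees, and $\pc(G)$ pseudotrees among its components, its \Def{weight} is
\[
\wt(G) \ := \ 2^{\pc(G)+\lc(G)} \, t^{\,n-\tc(G)}.
\]
Note that $\lc(G)=0$ in types $A$ and $B$. We write $\cF(\Phi)$ for the set of all $\Phi$-forests, and $\cE(\Phi)$ for the set of those with no tree component of odd order.

\subsection{The forest formulas}

\begin{theorem}[{\cite[Theorem 4.3]{ABM}}]\label{th:forests}
Let $\Phi$ be one of $A_{n-1}, B_n, C_n, D_n$, and let $t$ be a positive integer.
\begin{enumerate}
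\item The \textbf{integral} Coxeter permutahedron satisfies
\[
\ehr_{\Pi^\ZZ(\Phi)}(t) \ = \sum_{G\in\cF(\Phi)} \wt(G).
\]
\item If $\Phi = B_n$, or if $\Phi = A_{n-1}$ with $n$ even,\footnote{In \cite[Theorem 4.3]{ABM} this case is written $A_n$ with $n$ even, the subscript there being the number of coordinates.} the \textbf{standard} Coxeter permutahedron satisfies
\[
\ehr_{\Pi(\Phi)}(t) \ = \
\begin{cases}
\sum_{G\in\cF(\Phi)} \wt(G) & \text{for $t$ even},\\[3pt]
\sum_{G\in\cE(\Phi)} \wt(G) & \text{for $t$ odd}.
\end{cases}
\]
For every other $\Phi$, the functions $\ehr_{\Pi(\Phi)}$ and $\ehr_{\Pi^\ZZ(\Phi)}$ coincide.
\end{enumerate}
\end{theorem}

\begin{proof}
In types $B$, $C$, $D$, take $a = t/2,\ t,\ 0$, respectively, so that $P_n = t\,\Pi(\Phi)$. We count the connected $\Phi$-forests on $[n]$ by choosing the underlying simple graph, then the special vertex or doubled edge if there is one, and then the signs. In the last row, half of the $2^n$ sign patterns are allowed.
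\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|l|c|c|l|}
\hline
component & number & weight & total weight \\ \hline
tree & $2^{n-1}\tau_n$ & $t^{n-1}$ & $(2t)^{n-1}\tau_n$ \\
halfedge-tree (type $B$) & $2^{n-1}n\tau_n$ & $t^n$ & $(2t)^{n-1}\tau_n \cdot 2an$ \\
loop-tree (type $C$) & $2^{n-1}n\tau_n$ & $2t^n$ & $(2t)^{n-1}\tau_n \cdot 2an$ \\
pseudotree, cycle of length $2$ & $2^{n-2}(n-1)\tau_n$ & $2t^n$ & $(2t)^{n-1}\tau_n \cdot (n-1)t$ \\
pseudotree, longer cycle & $2^{n-1}u_n$ & $2t^n$ & $(2t)^n u_n$ \\ \hline
\end{tabular}
\end{center}
In each type these are exactly the terms in the exponent of \eqref{eq:P}, where the first row carries the factor $\chi_n$. The exponential formula gives
\begin{equation}\label{eq:uniform}
\ehr_{\Pi(\Phi)}(t) \ = \sum_{G \in \cF(\Phi)} \wt(G) \prod_{\substack{\text{tree components} \\ G' \text{ of } G}} \chi_{|G'|} \, ,
\end{equation}
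where $|G'|$ is the number of vertices of $G'$.

For $\Phi = A_{n-1}$, take $a=t/2$ if $n$ is even and $a=t$ if $n$ is odd. By \eqref{eq:dictionary}, $Q_n$ is then a lattice translate of $t\,\Pi(\Phi)$. The exponential formula and \eqref{eq:Q} show that \eqref{eq:uniform} holds here too.

The right side of \eqref{eq:uniform} is the total weight of $\cF(\Phi)$ if $a \in \ZZ$, and of $\cE(\Phi)$ if $a \notin \ZZ$. The latter happens exactly when $a=t/2$ and $t$ is odd. This proves the displayed formula in part 2, and shows that $\ehr_{\Pi(\Phi)}(t)$ is the total weight of $\cF(\Phi)$ for every other $\Phi$.

Finally, for even $t$ the vector $t\rho$ is integral, so $\ehr_{\Pi^\ZZ(\Phi)}(t) = \ehr_{\Pi(\Phi)}(t)$ and part 1 holds. Both sides of part 1 are polynomials in $t$, the left one by Ehrhart's theorem, so it holds for all $t$. The last claim of part 2 follows.
\end{proof}


\section{Closed forms for the generating functions}

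\subsection{Trees and the Lambert function}

The \Def{Lambert $W$ function} is the series $W(x) := \sum_{n\ge1} (-n)^{n-1}x^n/n!$. By \Def{Cayley's formula} $\tau_n = n^{n-2}$ \cite[Proposition 5.3.2]{EC2}, rooted trees have generating function
\[
R(x) \ := \ \sum_{n\ge1} n\tau_n \frac{x^n}{n!} \ = \ -W(-x).
\]
We need three well-known consequences.

\begin{proposition}\label{prop:trees}
With $R=R(x)$,
\[
\sum_{n\ge1} (n-1)\tau_n \frac{x^n}{n!} = \frac{R^2}2,
\qquad
T(x) := \sum_{n\ge1} \tau_n \frac{x^n}{n!} = R - \frac{R^2}2,
\qquad
\sum_{n\ge1} u_n \frac{x^n}{n!} = \sum_{k\ge3} \frac{R^k}{2k}.
\]
\end{proposition}

\begin{proof}
Deleting a marked edge from a tree leaves an unordered pair of rooted trees. This gives the first identity, and subtracting it from $R$ gives the second. A connected simple graph whose only cycle has length $k$ is a sequence of $k$ rooted trees, taken up to the $2k$ symmetries of the cycle. This gives the third.
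\end{proof}

\subsection{The Ehrhart generating functions}

\begin{theorem}[{\cite[Theorem 5.2]{ABM}}]\label{th:integral}
For every positive integer $t$,
\begin{align*}
\sum_{n\ge0} \ehr_{\Pi^\ZZ(A_{n-1})}(t) \frac{x^n}{n!}
&= \exp\Big( -\frac{W(-tx)}{t} - \frac{W(-tx)^2}{2t} \Big),\\
\sum_{n\ge0} \ehr_{\Pi^\ZZ(\Phi_n)}(t) \frac{x^n}{n!}
&= \frac{1}{\sqrt{1+W(-2tx)}} \, \exp\Big( -\frac{1+\varepsilon t}{2t} \, W(-2tx) - \frac{W(-2tx)^2}{4t} \Big),
\end{align*}
where $\varepsilon = 0,\,1,\,-1$ for $\Phi_n = B_n,\,C_n,\,D_n$, respectively.
\end{theorem}

\begin{proof}
By Theorem \ref{th:forests} and its proof, these series are the right sides of \eqref{eq:Q} and \eqref{eq:P} with each $\chi_n$ replaced by $1$, where $a = (1+\varepsilon)t/2$ in \eqref{eq:P}. The first exponent is $T(tx)/t$. By Proposition \ref{prop:trees}, with $R = R(2tx)$, the second exponent is
\begin{equation}\label{eq:exponent}
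\frac{T(2tx)}{2t} + \frac at R + \frac{R^2}4 + \sum_{k\ge3} \frac{R^k}{2k}
\ = \ \frac{T(2tx)}{2t} + \frac\varepsilon2 R - \frac12 \log(1-R).
\end{equation}
Now substitute $R(x) = -W(-x)$ and $T(x) = -W(-x) - \frac12 W(-x)^2$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.3]{ABM}}]\label{th:odd}
For every odd positive integer $t$,
\begin{align*}
\sum_{n\ge0} \ehr_{\Pi(A_{2n-1})}(t) \frac{x^{2n}}{(2n)!}
&= \exp\Big( -\frac{W(-tx)+W(tx)}{2t} - \frac{W(-tx)^2+W(tx)^2}{4t} \Big),\\[4pt]
\sum_{n\ge0} \ehr_{\Pi(B_n)}(t) \frac{x^n}{n!}
&= \frac{\exp\Big( -\dfrac{W(-2tx)+W(2tx)}{4t} - \dfrac{W(-2tx)^2+W(2tx)^2}{8t} \Big)}{\sqrt{1+W(-2tx)}} .
\end{align*}
\end{theorem}

\begin{proof}
Take $a=t/2$, so that $\chi_n=1$ exactly when $n$ is even. Then \eqref{eq:Q} has only even powers of $x$, and by \eqref{eq:dictionary} the two series are \eqref{eq:Q} and \eqref{eq:P}. The factor $\chi_n$ replaces $T(x)$ by its even part $\frac12\big(T(x)+T(-x)\big)$. Make this replacement in $T(tx)/t$, and in \eqref{eq:exponent} with $\varepsilon=0$, and substitute as before.
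\end{proof}

Small cases can be read from \eqref{eq:P} by hand. For $n=1,2,3,4$ we have $\tau_n = 1,1,3,16$ and $u_n = 0,0,1,15$. Table \ref{table:B} shows the outcome in type $B$ for odd $t$; it agrees with \cite[Table 2]{ABM}.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|l|l|}
\hline
$n$ & coefficient of $x^n/n!$ in the exponent of \eqref{eq:P} & $\ehr_{\Pi(B_n)}(t)$ \\ \hline
$1$ & $t$ & $t$ \\
$2$ & $2t+6t^2$ & $2t+7t^2$ \\
$3$ & $68t^3$ & $6t^2+87t^3$ \\
$4$ & $128t^3+1136t^4$ & $12t^2+212t^3+1553t^4$ \\ \hline
\end{tabular}
\caption{\label{table:B}Lattice points in the odd dilates of $\Pi(B_n)$.}
\end{table}


\end{document}
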